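\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Braids, Tori, and Symplectic Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the cohomology classes which a symplectic form on a closed $4$-manifold can reach by deformation. Two restrictions are well known. The volume must remain positive, and so must the area of each holomorphic curve whose existence is guaranteed by the Seiberg-Witten invariants. We show that there are further restrictions, even on manifolds homeomorphic to the K3 surface, and that they can be arbitrarily severe.

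The statements require some notation. Let $X$ be a closed simply connected $4$-manifold with $b^+>1$, and identify $H_2(X)$ with $H^2(X)$. We write the Seiberg-Witten invariant, which is defined up to an overall sign, as $\sw_X=\sum_k\sw_X(k)\exp(k)$. The classes $k$ with nonzero coefficient are the \emph{basic classes}. If $\omega$ is a symplectic form with canonical class $K$, then Taubes \cite{T1,T2} showed that $K$ is a basic class and that
\begin{equation}\label{taubes}
K\cdot\omega>k\cdot\omega\qquad\text{for every basic class }k\ne K.
\end{equation}
The classes $(K-k)/2$ which occur here are precisely the nonzero classes with nonvanishing Gromov invariant \cite{T3}.

The \emph{deformation cone} $\DC(X,\omega)\subset H^2(X;\R)$ is the set of classes of the forms which can be joined to $\omega$ by a path of symplectic forms. The \emph{numerical cone} $\NC(X,\omega)$ is the component containing $[\omega]$ of
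\[
\{a\in H^2(X;\R)\mid a^2>0,\ \ K\cdot a>k\cdot a\ \text{ for every basic class }k\ne K\}.
\]
Since $K$ is constant along a path, $\DC(X,\omega)\subset\NC(X,\omega)$. The problem is whether equality holds. This would be the symplectic counterpart of the Nakai-Moishezon criterion.

When $b^+=1$ the analogous criterion is true: by work of McDuff \cite{Mc} and of Li and Liu \cite{LL}, the volume and the exceptional spheres give the only constraints. Equality also holds for the K\"ahler forms on the K3 surface. For other manifolds with $b^+>1$, see the survey \cite{Li} and the computations for torus fibrations in \cite{DL}. One should not expect equality when there are finite covers, since these have Seiberg-Witten invariants of their own. Indeed, Dunfield \cite{Du} showed that the Alexander polynomial of a $3$-manifold $M$ need not determine its fibered cones, and Friedl and Vidussi \cite{FV} used all finite covers to find the symplectic classes on $S^1\times M$. For simply connected manifolds we know of no earlier constraint beyond the numerical ones. Our main result provides such constraints.

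\begin{thm}\label{main}
Let $n\ge1$ and $p\ge3$ be odd. There is a symplectic $4$-manifold $(X,\omega)$ homeomorphic to the K3 surface, with linearly independent classes $T,R\in H_2(X;\Z)$, such that $T$ is primitive, $T^2=T\cdot R=R^2=0$, and:
\begin{enumerate}
\item $\sw_X=\pm(t^{p-1}+t^{p-3}+\dots+t^{1-p})$, where $t=\exp(T)$;
\item the image of $\DC(X,\omega)$ under $a\mapsto(a\cdot T,\,a\cdot R)$ is exactly the sector
\[
S_{n,p}=\{(v,w)\in\R^2\mid n|w|<pv\}.
\]
\end{enumerate}
\end{thm}

The invariant in (1) involves neither $n$ nor $R$. It is the invariant of the complex elliptic surface $E(2)_p$, which has one multiple fiber, of multiplicity $p$. The sector in (2), on the other hand, closes down onto a ray as $n$ grows.

\begin{cor}\label{nm}
There are simply connected symplectic $4$-manifolds with $b^+>1$ whose deformation cone is strictly smaller than their numerical cone.
\end{cor}

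\begin{proof}
For the manifolds of Theorem~\ref{main} we have $\omega\cdot T>0$, so $K=(p-1)T$ by \eqref{taubes}. The set $\{a\mid a^2>0,\ a\cdot T>0\}$ is connected, because $T^2=0$, and so it is the numerical cone. Choose $a_0$ with $a_0\cdot T=1$ and $a_0\cdot R=p$. For large $\lambda$ the class $a_0+\lambda T$ lies in $\NC(X,\omega)$, but its image $(1,p)$ is not in $S_{n,p}$.
\end{proof}

The manifolds are built from a braid. Let $A=\R/\Z\times[0,3]$ be the annulus with coordinates $(\theta,r)$ and area form $d\theta\wedge dr$, and mark the points $q_1=(0,1)$ and $q_2=(0,2)$. Choose a smooth function $f:[0,3]\to[0,1]$ equal to $1$ on $[0,\frac54]$ and to $0$ on $[\frac74,3]$, and set
\[
\tau(\theta,r)=(\theta+nf(r),\,r).
\]
Let $\sigma$ be an area-preserving half twist which is supported in the ellipse $16\theta^2+(r-\frac32)^2\le1$ and which is the reflection in the point $(0,\frac32)$ near the segment from $q_1$ to $q_2$. We take its handedness to be opposite to that of $\tau$. Then $h=\sigma\circ\tau$ preserves area and is the identity near $\partial A$. It interchanges $q_1$ and $q_2$, and $h^2$ is the identity near these points. If the circle $r=0$ is regarded as a third strand, then $h$ is the braid $\sigma_1^{2n}\sigma_2^{-1}$.

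Let $Y=A\times[0,1]/(q,1)\sim(h(q),0)$ be the mapping torus, with its suspension flow, and let $\kappa$ be the closed orbit through $q_1$ and $q_2$. The manifold $S^1\times Y$ is foliated by the products of $S^1$ with the flow lines. Near its two boundary components, and near $S^1\times\kappa$, this foliation is a trivial fibration by tori. Let $E$ be the exterior of a smooth fiber in a rational elliptic surface $E(1)$ all of whose singular fibers are nodal. Attach a copy of $E$ to each boundary component of $S^1\times Y$, matching fibers with leaves.

If $p=1$ we call the result $X(n,1)$ and put $C=S^1\times\kappa$. If $p\ge3$ we perform in addition a logarithmic transform of multiplicity $p$ on $S^1\times\kappa$, as follows. Write a neighborhood of this torus as $\mathbf{T}\times B$, where $B\subset\C$ is a disk about $0$ and $\mathbf{T}=\C/(\Z+2i\Z)$, the real direction being the factor $S^1$. Replace it by
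\[
N=\{(\zeta,w)\in\mathbf{T}\times\C\mid w^p\in B\}\big/(\zeta,w)\sim(\zeta+\tfrac1p,\,e^{2\pi i/p}w),
\]
attached over $B\setminus\{0\}$ by $(\zeta,w)\mapsto(\zeta-\frac{1}{2\pi i}\log w,\,w^p)$. Call the result $X(n,p)$, and let $C$ be the multiple fiber $w=0$. In all cases $T=[C]$, and $R$ is the class of the product of $S^1$ with a circle $r=\text{constant}$ in $A$ near $r=0$. We always use the orientation given by the complex structure on $E$.

Part (1) of Theorem~\ref{main} and its topological assertions are proved in Section~\ref{swsec}. Part (2) comes from the next two theorems. The first determines the forms for which $C$ is symplectic.

\begin{thm}\label{areas}
Let $n,p\ge1$ be odd, and let $X=X(n,p)$.
\begin{enumerate}
\item If a symplectic form $\omega$ on $X$ is positive on $C$, then $(\omega\cdot T,\,\omega\cdot R)\in S_{n,p}$.
\item There is an almost complex structure $J$ on $X$, for which $C$ is holomorphic, such that every point of $S_{n,p}$ arises in this way from a symplectic form taming $J$.
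\end{enumerate}
\end{thm}

The second says that, once $C$ is a multiple fiber, no deformation can get rid of it.

\begin{thm}\label{persist}
Let $p\ge3$, and let $\omega'$ be joined by a path of symplectic forms on $X(n,p)$ to a form taming $J$. Then $C$ is smoothly isotopic to a torus on which $\omega'$ is positive.
\end{thm}

To deduce Theorem~\ref{main}(2), let $\omega$ be any symplectic form taming $J$. Such forms make up a convex set, so the image of $\DC(X,\omega)$ contains $S_{n,p}$. Conversely, let $\omega'$ be a deformation of $\omega$. By Theorem~\ref{persist}, its pullback by a diffeomorphism isotopic to the identity is positive on $C$. This pullback has the same class as $\omega'$, and Theorem~\ref{areas}(1) applies to it.

The case $p=1$ has a consequence for the K3 surface itself. Here $S^1\times Y\cong T^3\times[0,1]$, so $X(n,1)=E\cup E$ is the standard K3 surface (see Section~\ref{backgd}). In the language of \cite{DL}, the following says that the relative symplectic cone of a torus can be arbitrarily thin.

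\begin{cor}\label{k3}
For each odd $n\ge1$ the K3 surface contains a symplectic torus $C$ in a primitive class of square $0$, and an integral class $R$ independent of $[C]$, such that every symplectic form which is positive on $C$ satisfies $n|\omega\cdot R|<\omega\cdot[C]$.
\end{cor}

The mechanism behind these results is a cancellation. The exterior of $C$ has a Seiberg-Witten polynomial in three variables, and the walls of $S_{n,p}$ come from terms which are divisible by $1-x^{-1}$, where $x$ corresponds to a torus in the boundary of the exterior. That torus bounds in $X$, so these terms disappear from $\sw_X$. They continue to constrain deformations because $C$ persists.

Several of our tools come from earlier work. The Seiberg-Witten polynomial of the exterior is computed with the link surgery formula of Fintushel and Stern \cite{FS1}. Symplectic tori made from closed braids, and their study by means of the Alexander polynomial, appear in \cite{FS2}, and were developed further by Vidussi \cite{V} and by Etg\"u and Park \cite{EP}. McMullen and Taubes \cite{MT} related the fibrations of a link exterior to symplectic forms on a simply connected $4$-manifold. Our forms are produced by the method of Thurston \cite{Th} and Gompf \cite{G2}, together with an averaging argument from the theory of cross sections to flows (cf.\ \cite{Fri}). Following a holomorphic curve along a path of almost complex structures goes back to Gromov \cite{Gr}.

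Two limits of the results should be stated. We determine the projection of the deformation cone to a plane, and not the whole cone. Also, Theorem~\ref{main} is about one deformation class. We do not know whether $X(n,p)$ has other symplectic forms, in other deformation classes, which violate the inequality $n|a\cdot R|<p\,a\cdot T$.

\section{Background for the proofs of Theorems \ref{areas} and \ref{persist}}\label{backgd}

We collect here the results from gauge theory and from the theory of holomorphic curves that will be quoted.

The manifold $E$ is simply connected, with Euler number $12$ and signature $-8$. Every orientation-preserving diffeomorphism of $\partial E=T^3$ extends over $E$ \cite[\S8.3]{GS}, so the result of attaching $E$ to a boundary component does not depend on the gluing map. In particular $E\cup E$ is always the K3 surface. Since $H_3(E,\partial E)\cong H^1(E)=0$, the map $H_2(\partial E)\to H_2(E)$ is injective. The Mayer-Vietoris sequence then gives:

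\begin{lem}\label{inj}
If $E$ is attached to a boundary component of a $4$-manifold $W$, then $H_2(W)\to H_2(W\cup E)$ is injective.
\end{lem}

For a link $L\subset S^3$ with meridians $m_j$, let $E(1)_L$ be the product of $S^1$ with the exterior of $L$, with a copy of $E$ attached to each boundary component.

\begin{thm}[Fintushel and Stern \cite{FS1}]\label{link}
If $L$ has at least two components, then $\sw_{E(1)_L}$ is, up to sign, the symmetrized multivariable Alexander polynomial of $L$ in the variables $\exp(2[S^1\times m_j])$.
\end{thm}

We need one case of the product formula along a $3$-torus. It follows by applying that formula to the two fillings $T^2\times D^2$ and $E$, whose relative invariants are $\pm(t-t^{-1})^{-1}$ and $\pm1$.

\begin{thm}[Taubes \cite{T4}, cf.\ \cite{MMS}]\label{glue}
Let $X$ be closed and simply connected with $b^+>1$, and let $C\subset X$ be a torus of square $0$ whose exterior $X_0$ is simply connected. Put $Z=X_0\cup E$ and $t=\exp([C])$. Then the basic classes of $Z$ lie in $H_2(X_0)$, and
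\[
(t-t^{-1})\cdot\sw_X=\pm j_*(\sw_Z),
\]
where $j_*$ is induced by $H_2(X_0)\to H_2(X)$.
\end{thm}

In the same situation, suppose that $\omega$ is a symplectic form on $X$ which is positive on $C$. Scale a K\"ahler form on $E(1)$ so that its fiber has the same area as $C$. The symplectic sum of Gompf \cite{G1} then gives a symplectic form $\omega_Z$ on $Z$ which agrees with $\omega$ outside a small neighborhood of $C$. Hence
\begin{equation}\label{sum}
\omega_Z\cdot b=\omega\cdot j_*(b)\qquad\text{for all }b\in H_2(X_0).
\end{equation}

Finally we recall some facts about closed connected holomorphic curves in a closed symplectic $4$-manifold \cite{MS,W}. The curves are unparametrized, and the complex structure of the domain is allowed to vary.
\begin{enumerate}
\item[(a)] A simple curve of genus $g$ in the class $b$ has index $2(g-1-K\cdot b)$. For a generic tame almost complex structure, all simple curves are regular. For a generic path between two such structures, the simple curves of given genus and class form a manifold of dimension one more than the index, whose boundary lies over the ends of the path.
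\item[(b)] A simple curve satisfies $2g-2\le b^2+K\cdot b$, with equality if and only if it is embedded.
\item[(c)] A sequence of curves of fixed genus and bounded area, holomorphic for a convergent sequence of tame structures, has a subsequence converging to a stable map of the same arithmetic genus.
\item[(d)] If the almost complex structure is integrable near an embedded curve with holomorphic normal bundle $\nu$, then the curve is regular if and only if $H^1(\nu)=0$.
\end{enumerate}

\section{The Seiberg-Witten invariant of $X(n,p)$}\label{swsec}

Fix odd integers $n,p\ge1$ and write $X=X(n,p)$. Let $Y_0$ be the exterior of $\kappa$ in $Y$. It is the exterior in $S^3$ of the three-component link $L$ which consists of the closure of $\sigma_1^{2n}\sigma_2^{-1}$ and its axis. The components of $L$ are the axis, the closure $\kappa_0$ of the strand $r=0$, and $\kappa$. Their meridians give a basis $u,z,x$ of $H_1(Y_0)$. Here $u$ is a closed orbit near $r=3$, and $z$ is a circle near $r=0$ oriented by $\theta$.

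The group $H_1(Y)$ is free on $u$ and $z$. Lift $\tau$, $\sigma$ and $h$ to maps $\tilde\tau$, $\tilde\sigma$ and $\tilde h$ of $\R\times[0,3]$ which are the identity near $r=3$. If $\tilde h^k(q)=q+(j,0)$, then the corresponding closed orbit has class $ku+jz$ in $H_1(Y)$. Thus the orbits near $r=0$ have class $u+nz$, and $\kappa$ has class $2u+nz$.

\begin{lem}\label{alex}
Up to a unit, the Alexander polynomial of $L$ is
\[
\Delta_L=1-u\,(1-x^{-1})\sum_{j=0}^n(zx)^j-u^2z^nx^{n-1}.
\]
\end{lem}

\begin{proof}
This is a Burau calculation (cf.\ \cite{Mo}). Base the fundamental group of $A\setminus\{q_1,q_2\}$ on the circle $r=3$, and take standard generators $g_0,g_1,g_2$ encircling $r=0$, $q_1$ and $q_2$. The elements $g_0$, $\gamma=g_0g_1$ and $\delta=g_0g_1g_2$ form a free basis, and their classes in $H_1(Y_0)$, written multiplicatively, are $z$, $zx$ and $zx^2$. Both twists fix $\delta$, and
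\[
\tau_*:\ g_0\mapsto\gamma^ng_0\gamma^{-n},\ \ \gamma\mapsto\gamma;\qquad
\sigma_*:\ g_0\mapsto g_0,\ \ \gamma\mapsto g_0g_2=g_0\gamma^{-1}\delta.
\]
Put $Q=\sum_{j=0}^{n-1}(zx)^j$. The abelianized Fox Jacobians have last row $(0,0,1)$, and their upper left blocks are
\[
\begin{pmatrix}(zx)^n&(1-z)Q\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\1&-x^{-1}\end{pmatrix}.
\]
Their product $M$, taken in either order, has determinant $-z^nx^{n-1}$ and trace
\[
\bigl((zx)^n+Q\bigr)-x^{-1}(1+zxQ)=(1-x^{-1})\sum_{j=0}^n(zx)^j.
\]
The group $\pi_1(Y_0)$ has generators $u,g_0,\gamma,\delta$ and relations $u^{-1}gu=h_*(g)$ for $g=g_0,\gamma,\delta$. Deleting the column of $u$ from the Alexander matrix leaves the determinant $(u^{-1}-1)\det(u^{-1}I-M)$. Up to a unit this equals $(u-1)\Delta_L$, so $\Delta_L=\det(I-uM)$.
\end{proof}

The exterior of $C$ in $X$ is $X_0=(S^1\times Y_0)\cup E\cup E$, and $Z=X_0\cup E$ is the manifold $E(1)_L$. Put
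\[
U=[S^1\times u],\qquad R=[S^1\times z],\qquad \Xi=[S^1\times x].
\]
By Lemma~\ref{inj}, these classes are linearly independent in $H_2(X_0)$ and in $H_2(Z)$. The fibers of the two copies of $E$ in $X_0$ represent, in $H_2(X)$, the classes $U$ and $U+nR$; this uses the vanishing of $\Xi$ in the next lemma.

\begin{lem}\label{top}
The manifolds $X_0$ and $X$ are simply connected, and $T$ is primitive. In $H_2(X;\Z)$ the classes $U$ and $R$ are linearly independent and span an isotropic sublattice, and
\[
\Xi=0,\qquad pT=2U+nR.
\]
\end{lem}

\begin{proof}
The two copies of $E$ kill the factor $S^1$, together with the meridians and longitudes of the axis and of $\kappa_0$. Killing the two meridians leaves the group of the knot $\kappa$. This is the closure of a two-strand braid with one crossing, so its group is infinite cyclic, generated by $x$. The two longitudes become $x^{\pm2}$ and $x^{\pm n}$. Since $n$ is odd, $\pi_1(X_0)=1$, and therefore $\pi_1(X)=1$. The meridian of $C$ bounds a surface in $X_0$, so some class has intersection number $1$ with $T$.

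Let $s$ denote the class of the factor $S^1$, and let $\kappa'\subset\partial Y_0$ be an orbit parallel to $\kappa$. The meridian $m$ of $C$ in $\partial X_0=T^3$ is $\pm x$ if $p=1$, and $\pm px-s$ if $p\ge3$. The kernel of $H_2(X_0)\to H_2(X)$ is the image of $m\wedge H_1(T^3)$. It is therefore generated by $\Xi=s\wedge x$ and $m\wedge\kappa'$. In the decomposition
\[
H_2(S^1\times Y_0)=H_1(Y_0)\oplus H_2(Y_0),
\]
the second component of $m\wedge\kappa'$ is $\pm p$ times the boundary torus around $\kappa$. This is nonzero, since $Y_0$ has other boundary components. The classes $U$, $R$ and $\Xi$ lie in the first summand, so $U$ and $R$ remain independent in $H_2(X)$. They span an isotropic sublattice because curves in $Y_0$ can be made disjoint. Finally, $S^1\times\kappa'$ is a regular fiber near $C$, so it represents $pT$, and $\kappa'=2u+nz$ modulo $x$.
\end{proof}

\begin{prop}\label{swx}
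The manifold $X$ is homeomorphic to the K3 surface, and
\[
\sw_X=\pm(t^{p-1}+t^{p-3}+\dots+t^{1-p}),\qquad t=\exp(T).
\]
\end{prop}

\begin{proof}
By additivity, $X$ has Euler number $24$ and signature $-16$, so $b^+=3$. Theorem~\ref{link} and Lemma~\ref{alex} give
\begin{equation}\label{swz}
\sw_Z=\pm\exp\bigl(-2U-nR-(n-1)\Xi\bigr)\cdot\Delta_L\bigl(e^{2U},e^{2R},e^{2\Xi}\bigr),
\end{equation}
where the arguments are substituted for $u$, $z$ and $x$. On setting $\Xi=0$ the middle terms of $\Delta_L$ cancel, and Lemma~\ref{top} shows that $j_*(\sw_Z)=\pm(t^p-t^{-p})$. The formula for $\sw_X$ follows from Theorem~\ref{glue}. Since $p$ is odd, $0$ is a basic class, and so $X$ is spin. Freedman's theorem \cite{F} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{areas}}\label{areasec}

For $a\in H^2(X;\R)$ put
\[
\alpha=a\cdot U,\qquad \beta=a\cdot(U+nR).
\]
By Lemma~\ref{top}, $2\alpha=p\,a\cdot T-n\,a\cdot R$ and $2\beta=p\,a\cdot T+n\,a\cdot R$. So $(a\cdot T,\,a\cdot R)$ lies in $S_{n,p}$ exactly when $\alpha>0$ and $\beta>0$.

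We begin with part (1). Let $\omega$ be positive on $C$ and take $a=[\omega]$. Then $\alpha+\beta=p\,\omega\cdot T>0$. Consider the symplectic form $\omega_Z$ on $Z$. By \eqref{sum} and Lemma~\ref{top}, $\omega_Z\cdot\Xi=0$. By \eqref{swz}, the basic classes of $Z$ are obtained from the distinct classes
\[
0,\qquad 2U+nR+(n-1)\Xi,\qquad U+jR+j\Xi,\qquad U+jR+(j-1)\Xi\qquad(0\le j\le n)
\]
by doubling and adding a fixed class. On the first two of these, $\omega_Z$ takes the values $0$ and $\alpha+\beta$. On \emph{both} of the classes with index $j$ it takes the value $(1-\frac jn)\alpha+\frac jn\beta$.

If $\beta\le0$, the largest of all these values is $\alpha$, and it is attained by the two classes with $j=0$. If $\alpha\le0$, the largest is $\beta$, and it is attained by the two classes with $j=n$. But $Z$ is simply connected with $b^+>1$, so by \eqref{taubes} the maximum of $\omega_Z$ on the basic classes is attained only once. Hence $\alpha>0$ and $\beta>0$.

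\medskip

For part (2) we first construct $J$. The manifold $X$ is covered by the foliated open set $W=S^1\times(\operatorname{int}Y\setminus\kappa)$ and three \emph{elliptic pieces}. These are open neighborhoods of the two copies of $E$ and of $C$. Each has a K\"ahler form and a holomorphic elliptic fibration over a disk, and each meets $W$ in a union of regular fibers which are leaves of the foliation. Let $\F_y\subset T_yX$ be the tangent plane of the leaf if $y\in W$, and the kernel of the derivative of the fibration if $y$ lies in an elliptic piece. Thus $\F_y=T_yX$ at the nodes and, when $p\ge3$, along $C$. Elsewhere $\F$ is an oriented and cooriented plane field.

Choose $J$ to be the given complex structure on a neighborhood of $X\setminus W$, and extend it so that it preserves $\F$ and induces the given orientations on $\F$ and $TX/\F$. This is possible because the space of choices at each point is contractible.

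Since $h$ preserves area, $d\theta\wedge dr$ defines a closed $2$-form $\Omega$ on $W$. Extend it over each elliptic piece as the pullback of an area form on the disk. Then
\begin{equation}\label{semi}
\Omega(v,Jv)\ge0,\quad\text{with equality if and only if }v\in\F.
\end{equation}
The classes $U$ and $U+nR$ are represented by leaves, so $[\Omega]$ vanishes on $U$, $R$ and $T$.

\begin{lem}\label{cross}
A class $\phi\in H^1(Y;\R)$ with $\phi(u)>0$ and $\phi(u+nz)>0$ is represented by a closed $1$-form which is positive on the suspension flow.
\end{lem}

\begin{proof}
Consider the integer $\lfloor\theta+\frac12\rfloor$ on $\R\times[0,3]$. It is unchanged by $\tilde\sigma$, whose support lies within distance $\frac14$ of the lines $\theta\in\Z$. The map $\tilde\tau$ increases it by an amount between $0$ and $n$. So $\tilde h^k$ increases it by some $j$ with $0\le j\le nk$. It follows that a flow segment of length $\lambda$ can be closed up, by an arc of uniformly bounded length, to a loop in a class $ku+jz$ with $|k-\lambda|\le1$ and $0\le j\le nk$.

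Let $c$ be the smaller of $\phi(u)$ and $\phi(u+nz)$. Then $\phi(ku+jz)\ge ck$. Hence the integral of a fixed representative $\phi_0$ over any flow segment of length $\lambda$ is at least $c\lambda$ minus a constant. If $\Phi_\mu$ denotes the flow, then $\frac1\lambda\int_0^\lambda\Phi_\mu^*\phi_0\,d\mu$ represents $\phi$, and it is positive on the flow for large $\lambda$.
\end{proof}

Given a point of $S_{n,p}$, choose $a\in H^2(X;\R)$ which maps to it. We can do so because $T$ and $R$ are independent. We claim that $a$ has a closed representative $\eta$ with
\begin{equation}\label{pos}
\eta(v,Jv)>0\qquad\text{for all nonzero }v\in\F.
\end{equation}

First we find such representatives locally. By the K\"unneth formula, $a|_W$ is represented by $\eta_0=ds\wedge\phi+\xi$, where $ds$ is the form on $S^1$, and $\phi$ and $\xi$ are closed forms pulled back from $\operatorname{int}Y\setminus\kappa$. We have $\phi(x)=a\cdot\Xi=0$, so the class of $\phi$ extends over $Y$, and $\phi(u)=\alpha$ and $\phi(u+nz)=\beta$ are positive. By Lemma~\ref{cross} we may take $\phi$ to be positive on the flow. The form $\xi$ vanishes on the leaves, since they contain the direction of $S^1$. So $\eta_0$ satisfies \eqref{pos} on $W_0=W$.

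Next cover $X\setminus W$ by finitely many sets $W_i$, $i\ge1$, each of which is the preimage of a small disk in an elliptic piece and retracts onto one fiber. All the fibers are irreducible, so $H^2(W_i;\R)=\R$. The class $a$ is positive on them, since $\alpha$, $\beta$ and $a\cdot T$ are positive. So $a|_{W_i}$ is represented by a positive multiple $\eta_i$ of the K\"ahler form, and this satisfies \eqref{pos}.

Now let $\eta'$ be any closed representative of $a$, and write $\eta_i=\eta'+d\gamma_i$ on $W_i$. Choose a partition of unity $\rho_i$ subordinate to the $W_i$ such that the $\rho_i$ with $i\ge1$ are pulled back from the disks. Then every $d\rho_i$ vanishes on $\F$. The form
\[
\eta=\eta'+d\Bigl(\sum\rho_i\gamma_i\Bigr)=\sum\rho_i\eta_i+\sum d\rho_i\wedge\gamma_i
\]
therefore agrees with $\sum\rho_i\eta_i$ on $\F$, and the claim follows.

By \eqref{semi}, \eqref{pos} and the compactness of the unit tangent bundle, the closed form $\eta+\lambda\Omega$ tames $J$ for all large $\lambda$. It is thus symplectic, and it takes the same values as $a$ on $T$ and $R$. This proves Theorem~\ref{areas}. \qed

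\section{The proof of Theorem~\ref{persist}}\label{persec}

Assume now that $p\ge3$. We first show that $C$ is the only $J$-holomorphic curve in its class.

\begin{lem}\label{rigid}
Every $J$-holomorphic stable map of arithmetic genus one, without marked points, in the class $T$ is an isomorphism onto $C$. Moreover, $C$ is regular.
\end{lem}

\begin{proof}
Since $[\Omega]\cdot T=0$, \eqref{semi} shows that every component of the map is tangent to $\F$. A nonconstant component which meets an elliptic piece therefore maps onto one of its fibers. Any other nonconstant component maps holomorphically into a leaf in $W$. Its image is open and compact in that leaf, so the leaf is the product of $S^1$ with a closed orbit.

Choose $d\in H^2(X;\R)$ with $d\cdot U=1$ and $d\cdot R=0$. Then $d$ takes the value $1$ on the fibers in the two copies of $E$, and the value $k\ge1$ on the product of $S^1$ with an orbit of period $k$. This includes the regular fibers near $C$, for which $k=2$. On the other hand,
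\[
d\cdot T=2/p<1.
\]
So there is just one nonconstant component, and it maps onto $C$ with degree one. This component accounts for the whole arithmetic genus. Any other components would form trees of constant spheres, which stability excludes.

Near $C$ the structure $J$ is the complex structure of $N$, and the normal bundle $\nu$ of $C$ is flat of order $p$. Being a nontrivial line bundle of degree $0$ on an elliptic curve, it has $H^0(\nu)=H^1(\nu)=0$. So $C$ is regular, of index $0$, by fact (d).
\end{proof}

Let $\omega_\lambda$, $0\le\lambda\le1$, be a path of symplectic forms such that $\omega_0$ tames $J$ and $\omega_1=\omega'$. The canonical class $K$ is constant along the path. Since $C$ is an embedded holomorphic torus of square $0$, we have $K\cdot T=0$.

By Lemma~\ref{rigid}, fact (c) and the implicit function theorem, every almost complex structure close enough to $J$ has exactly one curve of genus one in the class $T$, and this curve is isotopic to $C$. Choose such a structure $J_0$ which is generic and is tamed by $\omega_0$. Extend it to a generic path $J_\lambda$, with $J_\lambda$ tamed by $\omega_\lambda$ and $J_1$ generic. Let $\mathcal{M}$ be the space of pairs $(\lambda,\Sigma)$, where $\Sigma$ is a $J_\lambda$-holomorphic curve of genus one in the class $T$. Since $T$ is primitive, these curves are simple. By (a) and (b), they are all embedded, and $\mathcal{M}$ is a $1$-manifold whose boundary lies over $\lambda=0$ and $\lambda=1$.

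We check that $\mathcal{M}$ is compact. The areas $\omega_\lambda\cdot T$ are bounded, so any sequence in $\mathcal{M}$ has a subsequence converging to a stable map of arithmetic genus one. Suppose that its nonconstant components cover, with degrees $m_i$, simple curves of genus $g_i$ in classes $b_i$. Then $g_i\le1$ and $T=\sum m_ib_i$. By (a), each of these simple curves has index at least $-1$. The index is even, so it is nonnegative, and
\[
K\cdot b_i\le g_i-1\le0.
\]
Because $\sum m_i\,K\cdot b_i=K\cdot T=0$, equality holds throughout, and $g_i=1$ for every $i$. A sphere cannot cover a torus, so every nonconstant component has genus one. Hence there is only one of them, and stability again excludes constant components. The limit therefore belongs to $\mathcal{M}$.

Thus $\mathcal{M}$ is a compact $1$-manifold with exactly one boundary point over $\lambda=0$. The arc which begins at this point must end over $\lambda=1$. The curves along the arc form a smooth family of embedded oriented tori. The first is isotopic to $C$. The last is $J_1$-holomorphic, so $\omega'$ is positive on it. This completes the proof of Theorem~\ref{persist}, and with it that of Theorem~\ref{main}. \qed

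\end{document}
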